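# Algebraic bounds of every order for ratios of hypergeometric functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nested upper and lower bounds for ratios of contiguous Gauss, Kummer, Tricomi and parabolic cylinder functions. Level $N$ is computed from the Perron vector of an explicit tridiagonal matrix of order $N+1$. Its relative error is $O(p^{-N})$ in the large parameter $p$, uniformly in the argument, and we find the exact leading term of the error. For Kummer and parabolic cylinder functions, the bounds converge geometrically in $N$, uniformly in the argument. For parabolic cylinder functions, levels 1 and 2 are Segura's Riccati and trigonometric bounds. We also prove Segura's conjecture on iterated ratios.

## 1. Previous results

Segura [1] showed that a characteristic root of a Riccati equation bounds the ratio of two contiguous special functions. These bounds are leading Liouville–Green approximations which hold as global inequalities. Later work has raised their accuracy by a few orders, one family at a time.

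- For modified Bessel ratios, the best bounds of the form $(\alpha+\sqrt{\beta^2+\gamma^2x^2})/x$ were classified in [2, 3], following Amos [4]. Bounds from a cubic equation are in [5]. Segura and Suzuki [6, 7] give optimized ratio bounds, and they enclose $I_\nu K_\nu$ with uniform relative error $O(\nu^{-2})$.
- For parabolic cylinder functions, the most accurate global bounds in the survey [9] come from a cubic equation [8]. They reproduce three terms of the expansion at $+\infty$ and two at $-\infty$. Applying the recurrence gains accuracy at one end and loses it at the other.
- For Kummer and Gauss functions, [9] describes the analysis as "far from complete".

Convergent sequences of bounds are also known. They come from continued fractions [1] and, for $I_{\nu+1}/I_\nu$, from Nåsell's rational bounds [10].

This paper gives one construction for all four families, with arbitrarily high order uniformly in the argument. It uses two known ideas. The first is to combine a moment recurrence with Hankel positivity, as in the numerical methods of [11, 12, 13]. The second is the correspondence between Stieltjes equilibria and degenerate orthogonal polynomials [14]. The new contributions are the exact solution of the positivity problem at every level and the uniform error estimates.

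## 2. Results

Consider the following weights $w$ on an interval $J$.

| Family | $J$ | $w(t)$ | $\sigma$ | $\gamma$ | $\xi$ | $\kappa$ |
|---|---|---|---|---|---|---|
| Gauss | $(0,1)$ | $t^{p-1}(1-t)^{q-1}(1+xt)^{r-1}$ | $x-1$ | $x$ | $(p+r)x-p-q$ | $(p+q+r)x$ |
| Kummer | $(0,1)$ | $t^{p-1}(1-t)^{q-1}e^{xt}$ | $-1$ | $0$ | $x-p-q$ | $x$ |
| Tricomi | $(0,\infty)$ | $t^{p-1}(1+t)^{r-1}e^{-xt}$ | $1$ | $0$ | $p+r-x$ | $x$ |
| Weber | $(0,\infty)$ | $t^{p-1}e^{-xt-t^2/2}$ | $0$ | $0$ | $-x$ | $1$ |

We assume $p,q,x>0$, except that $x$ is any real number in the Weber case. Where $r$ occurs, we assume $r>0$ or $p+r\ge1$. We call these weights *admissible*. Put $p_*=\min(p,p+r)$ if $r$ occurs, and $p_*=p$ otherwise. The *positive case* means that $r>0$ or that $r$ does not occur.

Let $E$ be expectation for the probability density proportional to $w$, and let $h=E[t]$. In the four cases, $h$ equals

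$$
\frac{p\;{}_2F_1(1-r,p+1;p+q+1;-x)}{(p+q)\,{}_2F_1(1-r,p;p+q;-x)},\qquad
\frac{p\;{}_1F_1(p+1;p+q+1;x)}{(p+q)\,{}_1F_1(p;p+q;x)},
$$

$$
\frac{p\,\Psi(p+1,p+r+1;x)}{\Psi(p,p+r;x)},\qquad
\frac{p\,U(p+\frac12,x)}{U(p-\frac12,x)}.
$$

Up to the symmetry $a\leftrightarrow b$ and the transformations of Euler, Pfaff and Kummer, this covers every ${}_2F_1(a,b;c;z)$ with $c>b>0$ and $0\ne z<1$. It also covers every ${}_1F_1(a;c;z)$ with $c>a>0$ and real $z\ne0$, and every $\Psi(a,c;z)$ with $a,z>0$.

Put

$$
A_0=1+\sigma t-\gamma t^2,\qquad A=tA_0,\qquad B=p+\xi t-\kappa t^2=\kappa(\lambda-t)(t+\ell),
$$

where $\lambda,\ell>0$. Then $(Aw)'=Bw$. Integration by parts gives

$$E[Af'+Bf]=0\tag{1}$$

for smooth $f$ on $\bar J$ such that $f$ and $f'$ have polynomial growth. In particular $E[B]=0$, so $\lambda\in J$. The moments $m_k=E[t^k]$ satisfy

$$(\kappa+\gamma k)m_{k+2}=(\xi+\sigma k)m_{k+1}+(p+k)m_k.\tag{2}$$

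For $y\in\mathbb R$, let $\mathcal L_y$ be the linear functional on polynomials whose moments solve (2) with $m_0=1$ and $m_1=y$. It is explicit, affine in $y$, and satisfies (1) for polynomials. Also $\mathcal L_h=E$.

**The bounds.** For $N\ge1$, define a tridiagonal matrix $T_N$ by

$$
(T_Nc)_k=(k+1)(k+p)c_{k+1}-k\big(\xi+\sigma(k-1)\big)c_k+(N-k+1)\big(\kappa+\gamma(N+k-2)\big)c_{k-1},
$$

where $0\le k\le N$ and $c_{-1}=c_{N+1}=0$. The entries next to the diagonal are positive. Hence $T_N$ has a unique positive eigenvector with $c_0=1$, and it belongs to the largest eigenvalue. Set

$$P_N(t)=\sum_{k=0}^N c_k(-t)^k,$$

and let $u_N$ be the solution $y$ of the linear equation $\mathcal L_y[P_N]=0$.

A superscript $\pm$ on a quantity defined so far means that $p$ is replaced by $p\pm1$. By (2),

$$h=\frac p{\kappa h^+-\xi}=\frac{p^-/h^-+\xi^-}{\kappa^-},$$

where the last expression requires $w^-$ to be admissible. Accordingly, define

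$$L_N^+=\frac p{\kappa u_N^+-\xi},\qquad L_N^-=\frac{p^-/u_N^-+\xi^-}{\kappa^-}.$$

**Theorem 1.** For every admissible weight, $u_N$ is well defined and is an algebraic function of the parameters of degree at most $N+1$. Moreover,

$$L_1^\pm<L_2^\pm<\cdots<h<\cdots<u_2<u_1=\lambda,$$

and these sequences converge to $h$. The number $u_N$ is the largest $y$ for which $(\mathcal L_y[t^{i+j}])_{i,j=0}^N$ is positive semidefinite.

Thus $u_N$ is the best upper bound that follows from the recurrence and positivity of the Turán (Hankel) matrix of order $N+1$.

For the error estimates, put

$$D=\lambda+\ell,\qquad \varepsilon=\frac{A(\lambda)}{\kappa D^3},\qquad \eta_N(s)=\frac{4N(N+s)}{s^2}.$$

**Theorem 2.**

**(a)** For every admissible weight, $u_N-h\le(\lambda^2/D)\,\eta_N(p_*)^N$. If $p_*\ge3$, then

$$0<\frac{u_N-L_N^-}{h}\le 6\,\eta_N(p_*-1)^N.$$

**(b)** In the positive case,

$$u_N-h\le C D\varepsilon^N,\qquad h-L_N^+\le C\,\frac\lambda\ell\,D\varepsilon^N,$$

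where $C$ depends only on $N$ and on a positive lower bound $p_0$ for $p$ and, if present, $q$.

**(c)** Let $p\to\infty$ with $\liminf p_*/p>0$. Suppose that $r/p$ has a finite limit and $q/p$ a finite positive limit, where these parameters occur. Suppose also that $x$ (Gauss) or $x/p$ (Kummer, Tricomi) has a finite positive limit, or that $x/\sqrt p$ (Weber) has a finite limit. Then, for fixed $N$,

$$u_N-h\sim N!\,D\,\varepsilon^N.$$

**Theorem 3.** There is an absolute constant $C$ such that, for all Kummer and Weber weights and all $N\ge2$,

$$0<\frac{u_N-L_N^+}{h}\le C\Big(1+\frac1p\Big)^3\Big(\frac35\Big)^N.$$

The last result settles the conjecture at the end of Section 3 of [9]. The monotonicity for $k=2$ is due to Koch [15]; see also [8].

**Theorem 4.** For $n>1/2$, let $R_n^{[1]}=U(n-1,x)/U(n,x)$ and $R_n^{[k+1]}=R_n^{[k]}/R_{n+1}^{[k]}$. Every $R_n^{[k]}$ is positive and strictly increasing on $\mathbb R$. For $k\ge2$,

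$$R_n^{[k]}<R_n^{[k+1]}<1.$$

The restriction $k\ge2$ is necessary, because $R_n^{[1]}$ is unbounded.

We will twice rescale $t$ by a positive constant. This preserves the form of $A$ and $B$, fixes $p$ and $\varepsilon$, and multiplies $h,\lambda,\ell,u_N,L_N^\pm$ by a common factor.

## 3. Proof of Theorem 1

### A companion solution

**Lemma 5.** There is $g>0$ such that $E^*:=\mathcal L_{-g}$ satisfies $E^*[(-t)^k]>0$ for all $k\ge0$. In the positive case, $E^*$ is expectation for a probability density on the negative axis, and $A_0(-\ell)>0$.

*Proof.* In the positive case, replace $t^{p-1}$ by $|t|^{p-1}$ in $w$. Use the interval $J^*=(-1/x,0)$ for Gauss, $(-1,0)$ for Tricomi, and $(-\infty,0)$ otherwise. The boundary terms vanish, so the normalized density satisfies (1). Since $E^*[B]=0$, the root $-\ell$ lies in $J^*$, where $A_0>0$.

For Gauss and Tricomi weights, divide the unnormalized $k$th absolute moment on $J^*$ by $\Gamma(r)$. The result is $\Gamma(p+k)/\Gamma(p+r+k)$ times, respectively,

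$$
(1+x)^{-p-k}\,{}_2F_1\Big(p+q+r+k-1,\,p+k;\,p+r+k;\,\frac1{1+x}\Big)
\quad\text{or}\quad{}_1F_1(p+k;p+r+k;x).
$$

These products are entire in $r$. Multiplied by $(-1)^k$, they therefore satisfy (2) for every $r$. They are positive when $p+r\ge1$, and normalizing gives $E^*$. ∎

Since $\mathcal L_y$ is affine in $y$,

$$(h+g)\mathcal L_y=(y+g)E-(y-h)E^*.\tag{3}$$

### A positive quadrature rule

Following Stieltjes, maximize

$$\prod_{i<j}(t_i-t_j)^2\prod_{j=1}^N(Aw)(t_j)$$

over $\bar J^N$. The function $Aw$ vanishes at finite endpoints and decays exponentially at infinity. Hence the maximum is attained at distinct points of $J$.

Let $\pi(t)=\prod_j(t-t_j)$. The critical point equations say that $A\pi''+B\pi'$ vanishes at every $t_j$. Comparing leading coefficients shows that $\pi$ is an eigenfunction of

$$\mathcal HQ=AQ''+BQ'+N\big(\kappa+\gamma(N-1)\big)tQ.$$

We have

$$
\mathcal Ht^k=k(k-1+p)t^{k-1}+k\big(\xi+\sigma(k-1)\big)t^k+(N-k)\big(\kappa+\gamma(N+k-1)\big)t^{k+1}.
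$$

Thus $T_N$ is the matrix of $-\mathcal H$ in the basis $(-t)^k$, $0\le k\le N$. The polynomial $\pi/\pi(0)$ has positive coefficients in this basis. Therefore it equals $P:=P_N$.

Put $\omega_j=1/(A(t_j)\pi'(t_j)^2)>0$. For a polynomial $f$,

$$
\operatorname*{Res}_{t_j}\frac f{\pi^2}=\frac{f'-f\pi''/\pi'}{\pi'^2}(t_j)=\omega_j\,(Af'+Bf)(t_j).
$$

These residues sum to zero if $\deg f\le2N-2$. Let $\mu_N$ be the probability measure proportional to $\sum_j\omega_j\delta_{t_j}$, and let $u>0$ be its mean. Its moments satisfy (2) for $k\le 2N-2$, so

$$\mathcal L_u[R]=\int R\,d\mu_N\qquad(\deg R\le2N).\tag{4}$$

In particular $\mathcal L_u[P]=\mathcal L_u[P^2]=0$. Lemma 5 gives $E^*[P^2]>0$. Hence (3) yields

$$\frac{u-h}{u+g}=\frac{E[P^2]}{E^*[P^2]}>0.\tag{5}$$

### Identification, optimality and monotonicity

On polynomials of degree at most $N$, define $\langle t^j,t^k\rangle=\nu_k\delta_{jk}$, where

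$$\nu_0=1,\qquad \frac{\nu_{k+1}}{\nu_k}=\frac{(k+1)(k+p)}{(N-k)(\kappa+\gamma(N+k-1))}.$$

The operator $\mathcal H$ is symmetric for this inner product. Its spectrum is simple because it is tridiagonal and irreducible. It is also symmetric for each form $(Q,R)\mapsto\mathcal L_y[QR]$, since

$$Q\mathcal HR-R\mathcal HQ=AW'+BW,\qquad W=QR'-RQ'.$$

Its eigenpolynomials therefore diagonalize all these forms. As $\langle P,1\rangle=1$, we obtain

$$\mathcal L_y[PQ]=\mathcal L_y[P]\,\langle P,Q\rangle\qquad(\deg Q\le N).\tag{6}$$

Taking $y=h$ and $Q=P$ gives $E[P]>0$. So $\mathcal L_y[P]=0$ has the unique solution $u_N=u$. This solution is rational in the parameters and an eigenvalue of $T_N$, which gives the degree bound. For $N=1$ the single node is $\lambda$, so $u_1=\lambda$.

The affine function $y\mapsto\mathcal L_y[P^2]$ is positive at $h$ and vanishes at $u_N>h$. It is therefore negative for $y>u_N$. Together with (4), this proves optimality.

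Since $\mu_{N+1}$ has $N+1$ atoms, $\mathcal L_{u_{N+1}}[P_N^2]>0$. Hence $u_{N+1}<u_N$.

### Convergence

Let $u_\infty=\lim u_N$. By (4), a subsequence of $\mu_N$ converges weakly to a probability measure $\mu$ on $\bar J$ with the moments of $\mathcal L_{u_\infty}$. By (2), these moments are at most $C^kk!$ for some $C$. Thus $\mu$ has an exponential moment.

By analyticity, $\mu$ satisfies (1) for $f=e^{ist}$ and all real $s$. Consequently $(A\mu)'=B\mu$ as distributions on $\mathbb R$.

On $J$, this forces $\mu$ to be a multiple of $w$. The remaining part consists of endpoint atoms and satisfies the same equation. It vanishes, because $A=0$ and $B\ne0$ at finite endpoints. Hence $u_\infty=h$.

The assertions about $L_N^\pm$ follow by applying these results to $w^\pm$. ∎

## 4. Proof of Theorem 2

Write

$$Y=t-\lambda,\qquad \tau(t)=\frac{A(t)}{\kappa(t+\ell)},\qquad v=\tau(\lambda)=D^2\varepsilon.$$

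Equations (3) and (4), with $u_N\le\lambda$, give

$$(u_N-h)E^*[Y^{2N}]\le(\lambda+g)E[Y^{2N}].\tag{7}$$

Since $B=-\kappa Y(Y+D)$ and $E^*[B]=0$,

$$E^*[-Y]=\lambda+g,\qquad E^*[Y^2]=D(\lambda+g).\tag{8}$$

For $d\ge\ell$, let $\chi=(t+\ell)/(t+d)$. Taking $f=Y^{2j-1}/(\kappa(t+d))$ in (1) gives

$$E[\chi Y^{2j}]=E\Big[\chi Y^{2j-2}\Big((2j-1)\tau-\frac{\tau Y}{t+d}\Big)\Big].\tag{9}$$

We also use the following implication, valid for any probability measure with finite $2j$th moment and $\alpha,\beta\ge0$:

$$
\mathbb E[Y^{2j}]\le\mathbb E[Y^{2j-2}(\alpha+\beta|Y|)]
\quad\Longrightarrow\quad
\mathbb E[Y^{2j}]\le(2\alpha+\beta^2)^j.\tag{10}
$$

Indeed, with $X=\|Y\|_{2j}$, Hölder's inequality gives $X^2\le\alpha+\beta X\le\alpha+(\beta^2+X^2)/2$.

### Part (a)

We first show that

$$0\le\tau(t)\le\lambda t/p_*\qquad(t\in J).\tag{11}$$

Since $A_0\le1+\sigma t$ and $\kappa\lambda\ell=p$, we have $\tau/t\le\max(\lambda/p,\sigma/\kappa)$. This settles the Kummer and Weber cases.

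For Tricomi weights, $B(\lambda)=0$ gives $x\lambda=p+r\lambda/(1+\lambda)\ge p_*$. Thus $\sigma/\kappa=1/x\le\lambda/p_*$.

For Gauss weights, it gives $q\lambda/(1-\lambda)=p+rx\lambda/(1+x\lambda)\ge p_*$. Thus

$$\frac\lambda{p_*}\ge\frac1{p_*+q}\ge\frac1{p+q+r}\ge\frac\sigma\kappa.$$

This proves (11).

Take $d=\ell$ and $j=N$ in (9). By (11), the inner bracket is at most $2N\lambda(\lambda+|Y|)/p_*$. Hence (10) gives

$$E[Y^{2N}]\le\lambda^{2N}\eta_N(p_*)^N.\tag{12}$$

The polynomial $Y^{2N}-\lambda^{2N-2}Y^2$ has nonnegative coefficients in powers of $-t$. By Lemma 5 and (8),

$$E^*[Y^{2N}]\ge\lambda^{2N-2}D(\lambda+g).$$

Substituting in (7) proves the first estimate.

Next, (1) with $f=1/(\kappa(t+\ell))$ gives

$$\lambda-h=E[\tau/(t+\ell)]\le\lambda/p_*.$$

If $p_*\ge3$, then $w^-$ is admissible, $\lambda\le\frac32h$, and $u_N^->h^-\ge\lambda^-/2$. Therefore

$$
h-L_N^-=\lambda^-\ell^-\,\frac{u_N^--h^-}{u_N^-h^-}\le4\lambda^-\eta_N(p_*-1)^N.
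$$

Finally $\lambda^-=L_1^-<h$. Adding $u_N-h\le\frac32h\,\eta_N(p_*)^N$ proves (a).

### Part (b)

In the positive case, (8) shows that weighting $E^*$ by $|Y|/(\lambda+g)$ gives a probability measure under which $|t|$ has mean $\ell$. Jensen's inequality yields

$$E^*[Y^{2N}]\ge(\lambda+g)D^{2N-1},\qquad E^*[|t|Y^{2N}]\ge(\lambda+g)\ell D^{2N-1}.$$

Shifting the index in (2) gives $\mathcal L_{L_N^+}[tR]=L_N^+\mathcal L^+_{u_N^+}[R]$. For $R=Y^{2N}$ this is nonnegative, by (4). Using (3) and (7), we obtain

$$u_N-h\le\frac{E[Y^{2N}]}{D^{2N-1}},\qquad h-L_N^+\le\frac{E[tY^{2N}]}{\ell D^{2N-1}}.\tag{13}$$

It remains to estimate the moments in terms of $v$. Write

$$\varphi(t):=\frac{\tau(t)}t=\frac1\kappa\Big(\sigma+\gamma\ell-\gamma t+\frac{A_0(-\ell)}{t+\ell}\Big).$$

By Lemma 5, $\varphi$ decreases and $\tau$ is concave. Since $\varphi(0)=\lambda/p$, we have $v\le\lambda^2/p$. With $b=\tau'(\lambda)$, concavity gives $\tau\le v+bY$.

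We claim that $b^2\le v/p_0$. If $b\ge0$, evaluation at $t=0$ gives $b\le v/\lambda$, so $b^2\le v/p$. If $b<0$, positivity of $\tau$ forces $J=(0,1)$. Concavity and $B(1)=qA'(1)$ then give

$$|b|\le\frac v{1-\lambda}\le|\tau'(1)|=\frac{1-\lambda}q,$$

so $b^2\le v/q$.

For $0\le t<\lambda$,

$$\varphi(t)=\frac v\lambda+|Y|\Big(\frac\gamma\kappa+\frac{A_0(-\ell)}{\kappa D(t+\ell)}\Big).$$

Here $\gamma/\kappa\le-\varphi'(\lambda)=(v-b\lambda)/\lambda^2$. Setting $t=0$ shows that $A_0(-\ell)/(\kappa D)\le\ell/p$. Choose $d=(1+2/p)\ell$. Since $|Y|\le\lambda$ in this range,

$$-\frac{\tau Y}{t+d}\le v+(v+|bY|)+\frac{\ell Y^2}{pd}\le2v+|bY|+\frac{Y^2}2.$$

For $t\ge\lambda$ the left side is nonpositive, so this holds throughout $J$. Equation (9) now implies

$$E[\chi Y^{2j}]\le(4j+2)E[\chi Y^{2j-2}(v+|bY|)].$$

Apply (10) to the density proportional to $\chi w$, and use $(1+2/p)^{-1}\le\chi\le1$. The result is

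$$E[Y^{2j}]\le\Big(1+\frac2p\Big)\Big(8j+4+\frac{(4j+2)^2}{p_0}\Big)^jv^j.$$

Since $t\le\lambda+|Y|$ and $\sqrt v\le\lambda/\sqrt p$, the cases $j=N,N+1$ also give $E[tY^{2N}]\le C\lambda v^N$. Substituting in (13) proves (b).

### Part (c)

In the Weber case, first use $t/\sqrt p$ as the variable. In every case $A$ and $B/p$ then converge, and $\lambda,\ell,A(\lambda),\kappa/p$ have positive limits. Thus $v\asymp1/p$.

By (12), the numbers $z_j=E[Y^j]/v^{j/2}$ are bounded. Equation (1) gives

$$\kappa E[(D+Y)Y^{j+1}]=jE[AY^{j-1}].$$

Hence $z_1\to0$ and $z_{j+1}=jz_{j-1}+o(1)$. The moments of $Y/\sqrt v$ therefore converge to those of a standard normal variable $Z$.

Put $\Lambda=\mathcal L_0-\mathcal L_1$, so that $\mathcal L_y=E-(y-h)\Lambda$. Dividing (2) by $\kappa$ and passing to the limit shows that

$$\Lambda[R]=\frac{R(-\ell)-R(\lambda)}D+o(1)$$

for polynomials $R$ of bounded degree with bounded coefficients. By (4),

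$$(u_N-h)\Lambda[Q^2]\le E[Q^2]\qquad(\deg Q\le N),$$

with equality for multiples of $P$.

Take $Q=v^{N/2}\mathrm{He}_N(Y/\sqrt v)$, where $\mathrm{He}_N$ is the monic Hermite polynomial. This gives

$$u_N-h\le(1+o(1))\,N!\,v^N/D^{2N-1}.$$

For the converse, take the multiple $Q=\sum\delta_kY^k$ of $P$ with $\sum\delta_k^2=1$. Then $E[Q^2]=O(v^N)$. The limiting Gaussian moment matrix is positive definite, so

$$E[Q^2]=(1+o(1))\,\mathbb E\Big(\sum_k\delta_kv^{k/2}Z^k\Big)^2.$$

It follows that $\delta_k\to0$ for $k<N$, and $\delta_N^2\to1$. Thus $\Lambda[Q^2]\sim D^{2N-1}$. A monic polynomial of degree $N$ has Gaussian mean square at least $N!$, so $E[Q^2]\ge(1+o(1))N!v^N$. This proves (c). ∎

## 5. Proof of Theorem 3

Rescale so that $\kappa=1$. Then $\gamma=0$, $\sigma\le0$, $\lambda\ell=p$ and $\nu_k=(p)_k/\binom Nk$.

**Step 1: two extremal properties of $P$.** Use the orthonormal basis $(-t)^k/\sqrt{\nu_k}$. By (6), the positive coefficient vector of $P$ is an eigenvector of the Gram matrices of $E$ and $E^*$. The eigenvalues are $E[P]$ and $E^*[P]$.

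The Gram matrix of $E^*$ has positive entries. The inverse Gram matrix of $E$ is $\sum_{j=0}^N\mathbf v_j\mathbf v_j^{\mathsf T}$, where $\mathbf v_j$ is the coefficient vector of the $j$th orthonormal polynomial for $E$. These polynomials have positive zeros, so this matrix also has positive entries. The Perron–Frobenius theorem gives

$$
E[P]=\min_{Q}\frac{E[Q^2]}{\langle Q,Q\rangle},\qquad
E^*[P]=\max_{Q}\frac{E^*[Q^2]}{\langle Q,Q\rangle},\tag{14}
$$

over nonzero $Q$ of degree at most $N$. By (5) and (6),

$$u_N-h\le(\lambda+g)\,E[P]/E^*[P].\tag{15}$$

**Step 2: an upper bound for $E[P]$.** Since $A\le t+\ell$ on $J$, equation (1) and induction give

$$E[(t+\ell)Y^{2j}]=(2j-1)E[AY^{2j-2}]\le D\,(2j-1)!!.$$

Also $D\le(t+\ell)(2+4Y^2/p)$ for $t\ge0$. This is clear if $t+\ell\ge D/2$. Otherwise $|Y|>D/2$, and it follows from $\ell D\ge p$.

Put $K=2+(8N+4)/p$. Taking $Q=Y^j$ in (14), for $0\le j\le N$, we obtain

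$$\lambda^{2j}E[P]\le E[Y^{2j}]\le K(2j-1)!!\le K\,2^jj!.$$

The binomial theorem and $\binom ij\le i^j/j!$ now give

$$(\lambda^2+2i)^iE[P]\le K(i+1)(2i)^i\qquad(1\le i\le N).\tag{16}$$

**Step 3: a lower bound for $E^*[P]$.** Let $\lambda_i>0$ and $-\ell_i<0$ be the roots of $B+iA_0$. Then $\lambda_i\ell_i=p+i$, and $\lambda_i\ge\lambda$ because $A_0(\lambda)>0$. Moreover,

$$(\lambda_i-\lambda)(\lambda_i+\ell)=iA_0(\lambda_i)\le i.$$

Hence $\lambda_i^2\le\lambda^2+2i$ and $\lambda_1-\lambda\le1/\lambda$.

Let $s_i=E^*[|t|^i]$ and $\rho_i=s_{i+1}/s_i$, so $\rho_0=g$. Cauchy–Schwarz and (2) give

$$\rho_i\le\rho_{i+1}=\ell_i-\lambda_i+\lambda_i\ell_i/\rho_i.$$

Therefore $\rho_i\le\ell_i\le\rho_{i+1}$. Since $\ell_1\le(p+1)/\lambda$, it follows that

$$p/g=\rho_1-\ell+\lambda\le\lambda+1/\lambda.\tag{17}$$

For $k\ge1$, the arithmetic–geometric mean inequality gives

$$s_{2k}\ge g\,\ell_0\cdots\ell_{2k-2}\ge\frac{g\,(p)_{2k-1}}{\lambda(\lambda^2+2k)^{k-1}}.$$

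Take $Q=t^k$ in (14), and use $(p)_{2k-1}/(p)_k\ge(k)_{k-1}$. This yields

$$E^*[P]\ge\binom Nk\frac{g\,(k)_{k-1}}{\lambda(\lambda^2+2k)^{k-1}}.\tag{18}$$

**Step 4: conclusion.** Choose $k=\lfloor N/2\rfloor$. By (17), $1+\lambda/g\le(1+1/p)(1+\lambda^2)$. Combine (15), (18), and (16) with $i=k+1$:

$$
(1+\lambda^2)\frac{u_N-h}\lambda
\le\Big(1+\frac1p\Big)K\,\frac{(k+2)(2k+2)^{k+1}}{\binom Nk(k)_{k-1}}.
$$

By Stirling's formula, the last fraction is at most a polynomial in $N$ times $(e/8)^{N/2}$. Since $\sqrt{e/8}<3/5$,

$$(1+\lambda^2)\frac{u_N-h}\lambda\le C\Big(1+\frac1p\Big)^2\Big(\frac35\Big)^N.\tag{19}$$

We have $p/h=h^+-\xi\le\lambda_1-\lambda+\ell$, so $\lambda/h\le1+1/p$. This gives the required estimate for $(u_N-h)/h$. Finally,

$$\frac{h-L_N^+}h\le\frac h{L_N^+}-1=\frac{h(u_N^+-h^+)}p\le\frac{\lambda^+(u_N^+-h^+)}p.$$

Applying (19) to $w^+$ finishes the proof. ∎

## 6. Comparison with known bounds

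**Parabolic cylinder functions.** Put $n=p+\frac12$, so that $U(n-1,x)/U(n,x)=p/h$. The bounds $u_1,L_1^+,L_1^-$ are the three bounds of [1].

For $N=2$, the largest eigenvalue is $x+2\zeta$, where $\zeta$ is the largest root of

$$\zeta^3-(x^2/4+n)\zeta-x/4=0.$$

Solving $\mathcal L_y[P_2]=0$ gives $p/u_2=x/2+\zeta$. This is the trigonometric bound of [8]. By Theorem 1, every level $N\ge3$ improves it strictly, for all real $x$ and all $n>1/2$.

Here $D=\sqrt{x^2+4p}$, $\lambda=(D-x)/2$ and $\varepsilon=\lambda/D^3$. For fixed $p$, Theorem 2(b) gives these relative errors:

| Bound | $x\to+\infty$ | $x\to-\infty$ |
|---|---|---|
| $u_N$ | $O(x^{2-4N})$ | $O(x^{-2N})$ |
| $L_N^+$ | $O(x^{-4N})$ | $O(x^{2-2N})$ |

Thus the order increases at both ends simultaneously. As a numerical example, at $p=1$, $x=0$ we have $h=\sqrt{2/\pi}\approx0.79788$, while $u_1,\dots,u_4$ are approximately $1,\ 0.81650,\ 0.79953,\ 0.79802$.

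**Modified Bessel functions.** Let $h_I$ and $h_K$ be the Kummer and Tricomi ratios with $p=q=r=\nu+\frac12$ and argument $2x$. The standard integrals and the Wronskian give

$$\frac{I_{\nu+1}}{I_\nu}=2h_I-1,\qquad\frac{K_{\nu+1}}{K_\nu}=2h_K+1,\qquad\frac1{I_\nu K_\nu}=2x(h_I+h_K).$$

Theorem 3 encloses $I_{\nu+1}/I_\nu$ in an interval of length at most $C(3/5)^N$, uniformly for $\nu\ge0$ and $x>0$.

For $\nu\ge5/2$, Theorem 2(a) encloses $1/(I_\nu K_\nu)$ with relative width at most $6\eta_N(\nu-\frac12)^N$. This is $O(\nu^{-N})$ uniformly in $x$, for every $N$. The simpler bounds of [7] have width $O(\nu^{-2})$.

**Scope.** The explicit constants and the rate $3/5$ are not optimized. Parameters outside the range of the Euler integrals, such as the Laguerre functions of negative argument in [1], are not treated.

## 7. Proof of Theorem 4

We use the classical spectral expansion of a Weyl function. Fix $x\in\mathbb R$. For $a>-1/2$, the function $U(a,\cdot)$ is positive. Put

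$$y_a(s)=U(a,s)/U(a,x),\qquad\phi(a)=-y_a'(x).$$

Let $\psi_j$ be an orthonormal basis of Dirichlet eigenfunctions of $-d^2/ds^2+s^2/4$ on $(x,\infty)$. Their eigenvalues satisfy $e_j\ge1/2$, by comparison with the oscillator on the whole line.

Since $y_a''=(s^2/4+a)y_a$, Green's identity in $L^2(x,\infty)$ gives

$$\int_x^\infty y_a\psi_j=\frac{\psi_j'(x)}{a+e_j},\qquad\phi(a+1)-\phi(a)=\int_x^\infty y_ay_{a+1}.$$

By Parseval's identity,

$$\partial_x\log R_n^{[1]}=\phi(n)-\phi(n-1)=\sum_j\frac{\psi_j'(x)^2}{(n-1+e_j)_2}.$$

The identity $1/(s)_m-1/(s+1)_m=m/(s)_{m+1}$ and induction now give

$$\partial_x\log R_n^{[k]}=k!\sum_j\frac{\psi_j'(x)^2}{(n-1+e_j)_{k+1}}>0.$$

As $x\to+\infty$, we have $R_n^{[1]}\sim x$, so $R_n^{[k]}\to1$ for $k\ge2$. Strict monotonicity gives $R_n^{[k]}<1$ for these $k$. Consequently $R_n^{[k+1]}=R_n^{[k]}/R_{n+1}^{[k]}>R_n^{[k]}$. ∎
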